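# Capacity Region of Multiuser Networks with an Oblivious Relay: Arbitrary Interference and In-Band Relaying

Claude

*Autonomous unpublished manuscript*

**Abstract**

This paper studies discrete memoryless networks with one oblivious relay, that is, a relay that does not know the source codebooks. For out-of-band relay links, Tian and Yener found the capacity region of the multiple access relay channel (MARC), and that of the interference relay channel (IFRC) under a strong interference condition. Here the out-of-band assumption is removed for the MARC, and the strong interference condition is removed for the IFRC. Both results follow from one single-letter capacity theorem for $M$ sources and $K$ destinations, in which each destination knows an arbitrary subset of the codebooks and requests some of the corresponding messages. Generalized compress-and-forward (GCF) relaying is optimal when each destination decodes a suitable set of sources and treats the rest as noise. Outside the capacity region, the probability of correct decoding decays exponentially. In particular, the compress-and-forward rate with time sharing is the capacity of every discrete memoryless relay channel whose relay is oblivious.

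## I. Introduction

Compress-and-forward (CF) is one of the basic strategies for the relay channel [1]. It is suboptimal in general, because a relay that knows the source codebook can decode and cooperate. CF itself makes no use of that codebook, so it is natural to ask whether it is the best strategy for a relay that lacks it.

Reference [2] made this question precise by letting the source draw a random codebook that is revealed to the destination and hidden from the relay. Reference [3] added time sharing and showed that CF is optimal for the *primitive* relay channel, where the relay transmits only over an out-of-band link of finite capacity. It also found the capacity region of the primitive IFRC (PIFRC) when each destination knows only its own codebook. When the destinations know both codebooks, it found the sum capacity in a symmetric case.

Tian and Yener [4] found the capacity region of the primitive MARC and of primitive multicast networks. They used GCF, in which messages and compression indices are decoded jointly. For the PIFRC with both codebooks known at the destinations, they found the capacity region provided that, for all product input distributions,

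$$I(X_1;Y_1Y_R|X_2)\le I(X_1;Y_2|X_2),\qquad I(X_2;Y_2Y_R|X_1)\le I(X_2;Y_1|X_1). \tag{1}$$

Later capacity results have kept the out-of-band assumption. Reference [5] treats several oblivious relays with conditionally independent observations and one destination that decodes every message. References [6], [7] study error exponents and finite blocklengths for one source without a direct link. To our knowledge, the PIFRC without (1) has remained open, as has the in-band relay channel, even with one source.

In this paper we settle both problems. We obtain:

- the capacity region of every discrete memoryless MARC with an oblivious relay, where the relay signal may interfere with the sources and with the relay's own reception;
- the capacity region of every primitive network with one oblivious relay, for any interference, demands and codebook knowledge at the destinations;
- an exponential strong converse in all these cases.

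The contribution lies in the outerbound. The achievable scheme is noisy network coding [8] with an added hash. The form of the region, a union over decoded sets at each destination, is that found by Bandemer, El Gamal and Kim [9] for random codes in interference networks without a relay. Their converse relies on a memoryless channel from the sources to the destination, whereas a relay can give this channel arbitrary memory. We therefore prove a converse for random codebooks that holds for any such channel, in the information-spectrum style of [10]. We reduce it to a single letter by the change-of-measure method of Tyagi and Watanabe [11]. Our auxiliary variable is a variant of the one used by El Gamal, Gohari and Nair [12] in their upper bound for the ordinary relay channel.

Section II describes the model and Section III proves the capacity theorem. Section IV specializes it to the MARC and the IFRC, and Section V concludes.

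## II. System Model

The sources are indexed by $\mathcal M=\{1,\dots,M\}$ and the destinations by $\mathcal K=\{1,\dots,K\}$. All alphabets are finite and logarithms are to base 2. For $\mathcal A\subseteq\mathcal M$ we write $X_{\mathcal A}=(X_m)_{m\in\mathcal A}$ and $R_{\mathcal A}=\sum_{m\in\mathcal A}R_m$.

### A. Encoders

We use the randomized encoders of [2]–[5]. A time sharing sequence $Q^n$ is known to all nodes. Given $Q^n=q^n$, the codebook $F_m$ of source $m$ consists of $N_m=\lceil 2^{nR_m}\rceil$ codewords, each with law $\prod_{t=1}^n p(x_{m,t}|q_t)$. All codewords of all sources are conditionally independent.

The messages $W_m\in\{1,\dots,N_m\}$ are uniform, mutually independent, and independent of $(Q^n,F_{\mathcal M})$. Source $m$ sends $X_m^n=F_m(W_m)$. The alphabet and law of $Q^n$ and the distributions $p(x_m|q)$ are part of the code, and may depend on $n$.

### B. Channel

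The channel $p(y_1\cdots y_Ky_R|x_{\mathcal M}x_R)$ is memoryless, with relay input $X_R=(X_{R1},\dots,X_{RK})$. We assume that

$$p(y_dy_R|x_{\mathcal M}x_R)=p(y_dy_R|x_{\mathcal M}x_{Rd}),\qquad d\in\mathcal K. \tag{2}$$

The relay also has an out-of-band link of capacity $C_d\ge0$ to destination $d$.

Condition (2) is no restriction when $K=1$. It is also no restriction for primitive networks, in which $X_R$ is constant.

### C. Relay Encoder

The input $X_{R,t}$ is a function of $(Y_R^{t-1},Q^n)$. The message $S_d$ on link $d$ is a function of $(Y_R^n,Q^n)$ and takes at most $2^{nC_d}$ values. These functions do not depend on the codebooks.

### D. Decoders

Destination $d$ knows the codebooks in a set $\mathcal B_d\subseteq\mathcal M$ and requests the messages in a nonempty set $\mathcal D_d\subseteq\mathcal B_d$. It estimates $W_{\mathcal D_d}$ from $(Y_d^n,S_d,Q^n,F_{\mathcal B_d})$.

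Let $P_c$ be the probability, averaged over the codebooks, that all destinations are correct. A rate vector is achievable if $P_c\to1$ for some sequence of codes. The capacity region is the closure of the set of achievable vectors.

The following lemma will replace Fano's inequality.

*Lemma 1:* Fix $q^n$ and $d$. Let $P$ denote probability given $Q^n=q^n$, and let $Z=(Y_d^n,S_d)$. Suppose that destination $d$ is correct with probability at least $\epsilon>0$, and put $\kappa=4M+6+3\log(1/\epsilon)$. Then there is a set $\mathcal T$ with $\mathcal D_d\subseteq\mathcal T\subseteq\mathcal B_d$ for which the event

$$\mathcal E=\left\{\log\frac{P(Z|X^n_{\mathcal T})}{P(Z|X^n_{\mathcal T\setminus\mathcal A})}\ge nR_{\mathcal A}-\kappa\ \text{ for all }\mathcal A\subseteq\mathcal T\right\} \tag{3}$$

satisfies $P(\mathcal E)\ge2^{-M-1}\epsilon$.

*Proof:* See Appendix A. ■

The likelihoods in (3) are not conditioned on the codebooks. They refer to independent input symbols.

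## III. Capacity Region for Multiuser Networks with an Oblivious Relay

### A. Main Result

Consider distributions of the form

$$p(q)\prod_{m}p(x_m|q)\prod_{d}p(x_{Rd}|q)\;p(y_{\mathcal K}y_R|x_{\mathcal M}x_R)\prod_{d}p(\hat y_d|y_Rx_{Rd}q). \tag{4}$$

For $\mathcal A\subseteq\mathcal T\subseteq\mathcal M$, define

$$I_d(\mathcal A,\mathcal T)=I(X_{\mathcal A};Y_d\hat Y_d|X_{\mathcal T\setminus\mathcal A}X_{Rd}Q), \tag{5}$$

$$J_d(\mathcal A,\mathcal T)=I(X_{\mathcal A}X_{Rd};Y_d|X_{\mathcal T\setminus\mathcal A}Q)-I(Y_R;\hat Y_d|X_{\mathcal T}X_{Rd}Y_dQ). \tag{6}$$

*Theorem 1:* The capacity region is the set $\mathcal R$ of nonnegative rate vectors for which there are a distribution (4) and sets $\mathcal D_d\subseteq\mathcal T_d\subseteq\mathcal B_d$ such that

$$R_{\mathcal A}\le\min\{I_d(\mathcal A,\mathcal T_d),\ J_d(\mathcal A,\mathcal T_d)+C_d\} \tag{7}$$

for all $d\in\mathcal K$ and all nonempty $\mathcal A\subseteq\mathcal T_d$. It suffices to take $|\hat{\mathcal Y}_d|\le|\mathcal Y_R|+2^M$ and $|\mathcal Q|\le K2^{M+1}$.

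Moreover, for every rate vector outside $\mathcal R$ there is $c>0$ such that all codes of sufficiently large length $n$ have $P_c\le2^{-cn}$.

*Proof:* Achievability is proved in Appendix B. Appendix C shows that the alphabets can be reduced to the stated sizes without changing the right-hand sides of (7). In particular, $\mathcal R$ is closed.

For the outerbound, suppose that along a sequence of lengths $n\to\infty$ there are codes of rates $(R_1,\dots,R_M)$ with $P_c\ge\epsilon_n$ and $\log(1/\epsilon_n)=o(n)$. We show that the rate vector is in $\mathcal R$. This proves both the converse and the exponential bound.

For each such code, fix $q^n$ for which the conditional probability of correct decoding is at least $\epsilon_n$. Fix a destination $d$ and drop its index, so that $X_R$ now stands for $X_{Rd}$. Take $\mathcal T$, $\mathcal E$ and $\kappa$ from Lemma 1, and put

$$V_t=(X_{\mathcal T,t},Y_t).$$

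The source symbols are independent under $P$, and $X_{R,t}$ is a function of $Y_R^{t-1}$. Hence, by (2),

$$P(v^n,y_R^n)=\prod_{t=1}^n\pi_t(v_t,y_{R,t}|x_{R,t}), \tag{8}$$

where

$$\pi_t(x_{\mathcal T},y,y_R|x_R)=\sum_{x_{\mathcal M\setminus\mathcal T}}p(y\,y_R|x_{\mathcal M}x_R)\prod_{m\in\mathcal M}p(x_m|q_t).$$

**Change of measure.** The event $\mathcal E$ is determined by $(V^n,Y_R^n)$. Let $\tilde P$ be the law of this pair given $\mathcal E$, and put

$$\Delta=D(\tilde P\|P)=\log\frac1{P(\mathcal E)}.$$

Both $\Delta$ and $\kappa$ are $o(n)$. From here through (15), all entropies and mutual informations are computed under $\tilde P$.

Fix a nonempty $\mathcal A\subseteq\mathcal T$ and write $\mathcal A'=\mathcal T\setminus\mathcal A$. For any $\mathcal S\subseteq\mathcal T$, the $\tilde P$-expectation of $-\log P(Z|X_{\mathcal S}^n)$ equals $H(Z|X^n_{\mathcal S})$ plus a conditional divergence. By the chain rule, that divergence lies in $[0,\Delta]$. Averaging the inequality in (3) under $\tilde P$ therefore gives

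$$nR_{\mathcal A}\le I(X^n_{\mathcal A};Z|X^n_{\mathcal A'})+\kappa+\Delta. \tag{9}$$

**The auxiliary variable.** Define

$$\hat Y_t=(S,\,Y_R^{t-1},\,V_{t+1}^n). \tag{10}$$

This variable determines $X_{R,t}$ and does not depend on $\mathcal A$. Conditioning on $\mathcal E$ disturbs both the channel law and the Markov chain required in (4). We measure the two disturbances by

$$\sigma_t=D\big(\tilde P_{V_tY_{R,t}|X_{R,t}}\,\big\|\,\pi_t\,\big|\,\tilde P_{X_{R,t}}\big),\qquad \rho_t=I(V_t;\hat Y_t|Y_{R,t}X_{R,t}).$$

Expanding $\Delta$ by means of (8), we obtain

$$\begin{aligned}
\sum_t\big[H(V_tY_{R,t}|X_{R,t})+\sigma_t\big]-\Delta&=H(V^nY_R^n)\\
&\le H(Y_R^n)+\sum_tH(V_t|Y_{R,t}\hat Y_t)\\
&\le\sum_t\big[H(V_tY_{R,t}|X_{R,t})-\rho_t\big].
\end{aligned} \tag{11}$$

The first inequality holds because $(Y_{R,t},\hat Y_t)$ is a function of $(Y_R^n,V_{t+1}^n)$. The second uses $H(Y_R^n)\le\sum_tH(Y_{R,t}|X_{R,t})$. Comparing the two ends,

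$$\sum_t(\sigma_t+\rho_t)\le\Delta. \tag{12}$$

We also need the Csiszár sum identity in the form

$$H(V^n|S)-H(Y_R^n|S)=\sum_t\big[H(V_t|\hat Y_t)-H(Y_{R,t}|\hat Y_t)\big]. \tag{13}$$

It holds because the $t$th summand equals $H(Y_R^{t-1}V_t^n|S)-H(Y_R^tV_{t+1}^n|S)$, and the sum telescopes.

**First bound.** Put $V_t'=(X_{\mathcal A',t},Y_t)$ and $\hat Y_t'=(S,Y_R^{t-1},V'_{t+1},\dots,V'_n)$. Identity (13) also holds for the primed variables. The variable $\hat Y'_t$ is a function of $\hat Y_t$ and determines $X_{R,t}$. Subtracting the primed identity from (13) gives

$$\begin{aligned}
H(X^n_{\mathcal A}|X^n_{\mathcal A'}Z)
&=\sum_t\big[H(V_t|\hat Y_t)-H(V'_t|\hat Y'_t)+I(Y_{R,t};\hat Y_t|\hat Y'_t)\big]\\
&=\sum_t\big[H(X_{\mathcal A,t}|V'_t\hat Y_t)-I(V'_t;\hat Y_t|\hat Y'_t)+I(Y_{R,t};\hat Y_t|\hat Y'_t)\big].
\end{aligned}$$

By the chain rule,

$$I(V'_t;\hat Y_t|\hat Y'_t)-I(Y_{R,t};\hat Y_t|\hat Y'_t)\le I(V_t;\hat Y_t|\hat Y'_tY_{R,t})\le\rho_t.$$

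Combining this with (12) and $H(X_{\mathcal A}^n|X_{\mathcal A'}^n)\le\sum_tH(X_{\mathcal A,t})$, we obtain

$$I(X^n_{\mathcal A};Z|X^n_{\mathcal A'})\le\sum_t\big[H(X_{\mathcal A,t})-H(X_{\mathcal A,t}|V'_t\hat Y_t)\big]+\Delta. \tag{14}$$

**Second bound.** Since $S$ is a function of $Y_R^n$, identity (13) gives

$$\begin{aligned}
H(V^nS)&=H(Y_R^n)+\sum_t\big[H(V_t|Y_{R,t}\hat Y_t)-H(Y_{R,t}|V_t\hat Y_t)\big]\\
&\ge\sum_t\big[H(V_tY_{R,t}|X_{R,t})-H(Y_{R,t}|V_t\hat Y_t)\big]-\Delta,
\end{aligned}$$

where the last step uses the first inequality of (11) and $\sigma_t\ge0$. Furthermore,

$$I(X^n_{\mathcal A};Z|X^n_{\mathcal A'})=H(Y^nS|X^n_{\mathcal A'})+H(X^n_{\mathcal T})-H(V^nS).$$

Since $H(S)\le nC$, it follows that

$$\begin{aligned}
I(X^n_{\mathcal A};Z|X^n_{\mathcal A'})\le nC+\Delta+\sum_t\big[&H(Y_t|X_{\mathcal A',t})+H(X_{\mathcal T,t})\\
&-H(V_tY_{R,t}|X_{R,t})+H(Y_{R,t}|V_t\hat Y_t)\big].
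\end{aligned} \tag{15}$$

**Return to the true channel.** Let $Q$ be uniform on $\{1,\dots,n\}$. We define two laws of $(Q,X_R,V,Y_R,\hat Y)$, where $V=(X_{\mathcal T},Y)$. Given $Q=t$, the law $\tilde\mu$ is that of the time-$t$ variables under $\tilde P$, and the law $\mu$ is

$$\tilde P_{X_{R,t}}(x_R)\;\pi_t(v,y_R|x_R)\;\tilde P_{\hat Y_t|Y_{R,t}X_{R,t}}(\hat y|y_R,x_R). \tag{16}$$

Conditional distributions on null events are chosen arbitrarily. Define

$$\begin{aligned}
\Phi_1&=H(X_{\mathcal A}|Q)-H(X_{\mathcal A}|X_{\mathcal A'}YX_R\hat YQ),\\
\Phi_2&=H(Y|X_{\mathcal A'}Q)+H(X_{\mathcal T}|Q)-H(VY_R|X_RQ)+H(Y_R|VX_R\hat YQ).
\end{aligned}$$

Then (9), (14) and (15) give

$$R_{\mathcal A}\le\min\{\Phi_1(\tilde\mu),\ \Phi_2(\tilde\mu)+C\}+\frac{\kappa+2\Delta}{n}. \tag{17}$$

Under $\mu$, the source inputs and $X_R$ are independent given $Q$. Thus $\Phi_1(\mu)$ and $\Phi_2(\mu)$ are exactly the expressions (5) and (6).

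By (12), $D(\tilde\mu\|\mu)=\frac1n\sum_t(\sigma_t+\rho_t)\le\Delta/n$. By Pinsker's inequality, the total variation distance $\theta$ between $\tilde\mu$ and $\mu$ is at most $\sqrt{\Delta/n}$.

Suppose that a variable $\xi$ takes at most $L$ values. Then any conditional entropy $H(\xi|\zeta)$ differs under the two laws by at most $\theta\log L+h(\theta)$, where $h$ is the binary entropy. To see this, couple the laws so that all variables agree with probability $1-\theta$, and let $H_0$ be the conditional entropy given agreement. Under either law,

$$(1-\theta)H_0\le H(\xi|\zeta)\le(1-\theta)H_0+\theta\log L+h(\theta).$$

In $\Phi_1$ and $\Phi_2$, the variables $Q$ and $\hat Y$ appear only in the conditioning. We may therefore take $L=|\mathcal Y||\mathcal Y_R|\prod_m|\mathcal X_m|$, which does not depend on $n$. Hence (7) holds at this destination under $\mu$, up to the additive term

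$$\frac{\kappa+2\Delta}{n}+4\big(\theta\log L+h(\theta)\big)=o(1).$$

**Combining the destinations.** The laws (16) obtained for different destinations have the same $Q$ and the same source distributions. The other two factors for destination $d$ specify only $p(x_{Rd}|q)$ and $p(\hat y_d|y_Rx_{Rd}q)$. By (2), all these laws are therefore marginals of one distribution of the form (4).

Reduce the alphabets of this distribution by Appendix C. Then pass to a subsequence on which the sets $\mathcal T_d$ are constant and the distributions converge. By continuity, the limit satisfies (7). ■

### B. Discussion

*Remark 1:* For a fixed distribution, the union over decoded sets is not convex in general [9]. A relay may also switch, according to what it observes, between a mode that helps a destination decode an interferer and a mode that does not. Mutual informations averaged over such modes need not identify a decoded set. The event $\mathcal E$ isolates one set, and (12) shows that conditioning on it costs no rate.

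*Remark 2:* Dropping (2) for $K=2$ would require solving the general broadcast channel. Take $Y_R=(X_1,X_2)$, $C_1=C_2=0$, $\mathcal D_d=\{d\}$, $|\mathcal X_m|\ge|\mathcal X_R|$, and any channel $p(y_1y_2|x_R)$. Fixing $q^n$ and the codebooks turns a code for this network into a broadcast code. Conversely, the relay can use a broadcast code, block by block, to deliver symbols of the two uniformly drawn codewords. The two capacity regions are therefore equal.

*Remark 3:* As in [2]–[5], capacity refers to the encoders of Section II-A. Theorem 1 does not determine the capacity of the relay channel or the interference channel with unrestricted codes. With $X_R$ constant, all $C_d=0$ and all $\mathcal B_d=\mathcal M$, it reduces to the random coding region of [9], optimized over the input distributions.

## IV. Capacity Regions for the MARC and the IFRC with an Oblivious Relay

### A. The Multiple Access Relay Channel

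Taking $K=1$ and $\mathcal D_1=\mathcal B_1=\mathcal M$ in Theorem 1 gives the following result.

*Corollary 1:* Consider any channel $p(y\,y_R|x_{\mathcal M}x_R)$ with an oblivious relay and an out-of-band link of capacity $C\ge0$. Its capacity region is the set of rate vectors such that

$$R_{\mathcal A}\le I(X_{\mathcal A};Y\hat Y|X_{\mathcal A^c}X_RQ), \tag{18}$$

$$R_{\mathcal A}\le I(X_{\mathcal A}X_R;Y|X_{\mathcal A^c}Q)+C-I(Y_R;\hat Y|X_{\mathcal M}X_RYQ) \tag{19}$$

for all nonempty $\mathcal A\subseteq\mathcal M$, for some $p(q)\prod_mp(x_m|q)\,p(x_R|q)\,p(\hat y|y_Rx_Rq)$.

Theorem 1 and Corollary 1 of [4] are the case of constant $X_R$. For $M=1$ and $C=0$, the capacity is

$$\max\ \min\big\{I(X;Y\hat Y|X_RQ),\ I(XX_R;Y|Q)-I(Y_R;\hat Y|XX_RYQ)\big\}. \tag{20}$$

This is the CF rate of [1], in the form given in [13, Ch. 16], with time sharing.

### B. The Primitive Interference Relay Channel

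Now let $M=K=2$, $\mathcal D_d=\{d\}$ and $\mathcal B_d=\{1,2\}$, with $X_R$ constant. Write $\Gamma_d=I(Y_R;\hat Y_d|X_1X_2Y_dQ)$.

*Corollary 2:* For every PIFRC with an oblivious relay, a rate pair is in the capacity region if and only if there is a distribution

$$p(q)p(x_1|q)p(x_2|q)p(\hat y_1|y_Rq)p(\hat y_2|y_Rq)$$

such that each destination $d\in\{1,2\}$ satisfies either

$$R_d\le\min\big\{I(X_d;Y_d\hat Y_d|Q),\ I(X_d;Y_d|Q)+C_d-I(Y_R;\hat Y_d|X_dY_dQ)\big\} \tag{21}$$

or both of

$$\begin{aligned}
R_d&\le\min\big\{I(X_d;Y_d\hat Y_d|X_{3-d}Q),\ I(X_d;Y_d|X_{3-d}Q)+C_d-\Gamma_d\big\},\\
R_1+R_2&\le\min\big\{I(X_1X_2;Y_d\hat Y_d|Q),\ I(X_1X_2;Y_d|Q)+C_d-\Gamma_d\big\}.
\end{aligned} \tag{22}$$

*Proof:* By symmetry, consider $d=1$. In Theorem 1, the choice $\mathcal T_1=\{1\}$ gives (21). The choice $\mathcal T_1=\{1,2\}$ gives (22) together with

$$R_2\le I(X_2;Y_1\hat Y_1|X_1Q),\qquad R_2\le I(X_2;Y_1|X_1Q)+C_1-\Gamma_1. \tag{23}$$

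It remains to show that (23) can be omitted. Suppose that (22) holds.

If the first inequality of (23) fails, subtract it from both sum rate bounds. The result is (21), because the Markov chain in (4) gives

$$\Gamma_1+I(X_2;\hat Y_1|X_1Y_1Q)=I(Y_R;\hat Y_1|X_1Y_1Q).$$

If the second inequality fails, subtracting it from the second sum rate bound gives $R_1<I(X_1;Y_1|Q)$. Then (21) holds with $\hat Y_1$ replaced by a constant, which does not affect destination 2. ■

Imposing (22) at both destinations gives the region that [4] proved optimal under (1). Imposing (21) at both gives the region for destinations that know only their own codebooks, the case solved in [3]. The capacity region can be larger than the convex hull of these two regions.

*Example:* Let $X_1,X_2\in\{0,1\}$, let $Y_1$ be constant, and let $Y_R=X_1$ and $Y_2=X_1+X_2\in\{0,1,2\}$. Take $C_1=1/2$ and $C_2=0$. Clearly $R_1\le1/2$ and $R_2\le1$.

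With uniform inputs, $\hat Y_1=Y_R$ and constant $\hat Y_2$, the pair $(1/2,1)$ satisfies (21) at destination 1 and (22) at destination 2. The capacity region is thus $[0,1/2]\times[0,1]$.

Its corner $(1/2,1)$ lies in neither earlier region. Condition (22) at destination 1 forces $R_1+R_2\le1/2$. Condition (21) at destination 2 allows $R_2=1$ only if $X_1$ is a function of $Q$, and then $R_1=0$.

## V. Conclusion

We have determined the capacity region, with an exponential strong converse, of all networks with one oblivious relay that satisfy (2). This class contains every single-destination network and every primitive network. GCF, with a choice of decoded set at each destination, is optimal throughout the class.

The theorem does not cover several relays. The conditionally independent case with out-of-band links and one destination is solved in [5], and the general case remains open.

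## Appendix A
## Proof of Lemma 1

*Proof:* Write $\mathcal B=\mathcal B_d$, $\mathcal D=\mathcal D_d$, $F=F_{\mathcal B}$, $W=W_{\mathcal B}$ and $N_{\mathcal S}=\prod_{m\in\mathcal S}N_m$. The relay is oblivious, and the sources outside $\mathcal B$ are independent of $(F,W)$. Hence $Z$ depends on $(F,W)$ only through $X^n_{\mathcal B}$. We use no other property of the channel.

For $\mathcal S\subseteq\mathcal B$, define the almost surely positive random variables

$$\alpha_{\mathcal S}=\frac{P(Z|X^n_{\mathcal S})}{N_{\mathcal S}},\qquad \beta_{\mathcal S}=\frac{P(Z|W_{\mathcal S},F)}{N_{\mathcal S}}=P(W_{\mathcal S},Z|F).$$

Then $\beta_{\mathcal S}\le\beta_\emptyset$, and $\beta_{\mathcal D}/\beta_\emptyset$ is the posterior probability of the transmitted $W_{\mathcal D}$ given $(Z,F)$. Put $\lambda=2^{M+2}/\epsilon$. We establish three estimates.

First, $X_{\mathcal S}^n$ is a function of $(W_{\mathcal S},F)$, so

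$$E[\alpha_{\mathcal S}/\beta_{\mathcal S}\,|\,W_{\mathcal S},F]\le\sum_zP(z|X^n_{\mathcal S})=1.$$

By Markov's inequality,

$$P(\alpha_{\mathcal S}>\lambda\beta_{\mathcal S})\le1/\lambda\qquad\text{for each }\mathcal S\subseteq\mathcal B. \tag{24}$$

Second, writing $F(w)$ for the codewords of a message vector $w$,

$$\beta_{\mathcal D}=\frac1{N_{\mathcal B}}\sum_{w:\,w_{\mathcal D}=W_{\mathcal D}}P_{Z|X^n_{\mathcal B}}\big(Z\,|\,F(w)\big).$$

Given $(W,X^n_{\mathcal B},Z)$, the unsent codewords are still independent and have their original laws. If $w$ agrees with $W$ exactly on $\mathcal T$, its term therefore has conditional mean $P(Z|X^n_{\mathcal T})$. There are at most $N_{\mathcal B}/N_{\mathcal T}$ such vectors $w$. The conditional mean of $\beta_{\mathcal D}$ is thus at most $\sum_{\mathcal D\subseteq\mathcal T\subseteq\mathcal B}\alpha_{\mathcal T}$, and

$$P\Big(\beta_{\mathcal D}>\lambda\sum_{\mathcal D\subseteq\mathcal T\subseteq\mathcal B}\alpha_{\mathcal T}\Big)\le1/\lambda. \tag{25}$$

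Third, given $(Z,F)$, the decoder is correct with probability equal to the posterior probability of its output. Therefore

$$P(\text{the decoder is correct and }\beta_\emptyset>\lambda\beta_{\mathcal D})\le1/\lambda. \tag{26}$$

The events in (24)–(26) have total probability at most $(2^M+2)/\lambda\le\epsilon/2$. So with probability at least $\epsilon/2$, the decoder is correct and none of them occurs. In that case

$$\max_{\mathcal S\subseteq\mathcal B}\alpha_{\mathcal S}\le\lambda\beta_\emptyset\le\lambda^2\beta_{\mathcal D}\le2^M\lambda^3\max_{\mathcal D\subseteq\mathcal T\subseteq\mathcal B}\alpha_{\mathcal T}.$$

Now $2^M\lambda^3=2^\kappa$, and there are at most $2^M$ sets $\mathcal T$. Hence for some fixed $\mathcal T$, with probability at least $2^{-M-1}\epsilon$, we have $\alpha_{\mathcal T\setminus\mathcal A}\le2^\kappa\alpha_{\mathcal T}$ for all $\mathcal A\subseteq\mathcal T$. Since $N_{\mathcal A}\ge2^{nR_{\mathcal A}}$, this event is contained in (3). ■

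## Appendix B
## Proof of Achievability in Theorem 1

*Proof:* We follow the noisy network coding scheme of [8], which sends one message over all blocks. Its source codebooks therefore have exactly the law required in Section II-A.

We use three standard facts about robustly typical sequences [13, Chs. 2 and 3]. Fix $p(u_1,u_2,u_3)$ and $\delta>0$. For sufficiently small $0<\tau'<\tau$, the following hold as $\ell\to\infty$.

- *Covering.* Let $(U_1^\ell,U_2^\ell)$ be i.i.d., and draw at least $2^{\ell(I(U_2;U_3|U_1)+\delta)}$ words independently from $\prod_tp(u_{3,t}|U_{1,t})$. With probability tending to one, some word is jointly $\tau'$-typical with $(U_1^\ell,U_2^\ell)$.
- *Conditional typicality.* If $u_1^\ell$ is $\tau'$-typical and $U_2^\ell\sim\prod_tp(u_{2,t}|u_{1,t})$, the pair is $\tau$-typical with probability tending to one.
- *Joint typicality.* For any $u_1^\ell,u_2^\ell$ and $U_3^\ell\sim\prod_tp(u_{3,t}|u_{1,t})$, the triple is $\tau$-typical with probability at most $2^{-\ell(I(U_2;U_3|U_1)-\delta)}$.

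Fix a distribution, sets $\mathcal T_d$ and rates satisfying (7). A source of rate zero has only one message and cannot be decoded wrongly. After multiplying all rates by a factor slightly below one, we may assume that (7) is strict for every nonempty $\mathcal A$ consisting of sources of positive rate.

Use $b$ blocks of length $\ell=\lfloor n/b\rfloor$, and ignore the remaining channel uses. The relay runs the scheme below independently for each destination. We fix $d$ and drop its index.

*Codebook generation:* Draw $Q^n$ i.i.d. from $p(q)$, and draw the source codebooks as in Section II-A. Let $\mathbf q_j$ and $\mathbf x_{m,j}(w_m)$ denote their $j$th blocks.

Put $\hat R=I(Y_R;\hat Y|X_RQ)+\delta$, and let the compression indices range over $\{1,\dots,\lceil2^{\ell\hat R}\rceil\}$. For each block $j$ and index $l'$, draw $\mathbf x_{R,j}(l')$ symbolwise from $p(x_R|q)$. For each index $l$, draw $\hat{\mathbf y}_j(l|l')$ symbolwise from $p(\hat y|x_Rq)$, given $\mathbf x_{R,j}(l')$ and $\mathbf q_j$. Finally, draw a uniformly random function $\psi$ from index sequences $l^b$ to $\{1,\dots,\lfloor2^{nC}\rfloor\}$.

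*Encoding:* Set $L_0=1$. In block $j$ the relay sends $\mathbf x_{R,j}(L_{j-1})$. It then takes $L_j$ to be the least index for which

$$\big(\mathbf q_j,\ \mathbf x_{R,j}(L_{j-1}),\ \mathbf y_{R,j},\ \hat{\mathbf y}_j(L_j|L_{j-1})\big)$$

is $\tau'$-typical, or $L_j=1$ if there is none. At the end it sends $S=\psi(L^b)$.

*Decoding:* With $l_0=1$, the destination looks for the unique $w_{\mathcal T}$ such that, for some $l^b$ with $\psi(l^b)=S$, the tuple

$$\big(\mathbf q_j,\ \mathbf x_{\mathcal T,j}(w_{\mathcal T}),\ \mathbf x_{R,j}(l_{j-1}),\ \hat{\mathbf y}_j(l_j|l_{j-1}),\ \mathbf y_j\big)$$

is $\tau$-typical in every block.

*Error analysis:* The codewords of block $j$ are independent of $L_{j-1}$, so the symbols transmitted in that block are i.i.d. By covering and conditional typicality, the true pair $(W_{\mathcal T},L^b)$ passes the test with probability tending to one.

Condition on $Q^n$, the messages, all transmitted and received sequences, $L^b$, and the relay words attached to $L_{j-1}$ in each block $j$. The unsent source words, the relay words attached to the other indices $l'$, and $\psi$ keep their original joint law given $Q^n$.

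Consider a candidate $(w_{\mathcal T},l^b)$ whose messages are wrong exactly on $\mathcal A\ne\emptyset$. Write $I=I_d(\mathcal A,\mathcal T)$ and $J=J_d(\mathcal A,\mathcal T)$. The tests in different blocks are conditionally independent, and there are two kinds of block.

If $l_{j-1}=L_{j-1}$, apply joint typicality to the words of the sources in $\mathcal A$. The block passes with probability at most $2^{-\ell(I-\delta)}$.

If $l_{j-1}\ne L_{j-1}$, apply it first to $(X_{\mathcal A},X_R)$ and then to $\hat Y$. The block passes with probability at most

$$2^{-\ell[I(X_{\mathcal A}X_R;Y|X_{\mathcal T\setminus\mathcal A}Q)+I(\hat Y;X_{\mathcal T}Y|X_RQ)-2\delta]}=2^{-\ell(J+\hat R-3\delta)}.$$

The equality uses the Markov chain $\hat Y\to(Y_R,X_R,Q)\to(X_{\mathcal T},Y)$.

For fixed $b$, the candidates with $l^b=L^b$ contribute at most

$$O(1)\,2^{b\ell(R_{\mathcal A}-I+\delta)} \tag{27}$$

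to the error probability. Every other candidate must also match the hash, which has probability at most $2^{1-nC}$.

There are $O(1)\,2^{(k+1)\ell\hat R}$ sequences $l^b$ that differ from $L^b$ in exactly $k$ of the first $b-1$ positions. Each has $k$ blocks of the second kind and $b-k$ of the first. Summing over $k$, these candidates contribute at most

$$O(1)\,2^{b\ell\left(R_{\mathcal A}-C-\min\{I,J\}+\hat R/b+3\delta\right)}. \tag{28}$$

We have $R_{\mathcal A}<\min\{I,J+C\}\le C+\min\{I,J\}$. For small $\delta$ and large $b$, both (27) and (28) therefore vanish as $\ell\to\infty$. A union bound over $\mathcal A$ and $d$ completes the error analysis.

Finally, the relay codebooks for all $q^n$ and the hash functions can be generated from one seed that is independent of $Q^n$, the source codebooks and the messages. Fix a value of the seed for which the error probability is at most its average. The resulting relay is deterministic and oblivious, and the law of the source codebooks is unchanged. ■

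## Appendix C
## Cardinality Bounds

*Proof:* Fix a distribution (4) and the sets $\mathcal T_d$. The variable $\hat Y_d$ enters (5) and (6) only through the entropies

$$H(X_{\mathcal A}|X_{\mathcal T_d\setminus\mathcal A}Y_d\hat Y_dX_{Rd}Q),\quad\emptyset\ne\mathcal A\subseteq\mathcal T_d,\qquad\text{and}\qquad H(Y_R|X_{\mathcal T_d}Y_d\hat Y_dX_{Rd}Q).$$

There are at most $2^M$ of them. Given $(q,x_{Rd})$, each is an average over $\hat y_d$ of a function of the posterior $p(y_R|\hat y_dx_{Rd}q)$.

By Carathéodory's theorem, we can reweight at most $|\mathcal Y_R|+2^M$ of these posteriors so as to preserve the averages and $p(y_R|x_{Rd}q)$. Bayes' rule then gives a new $p(\hat y_d|y_Rx_{Rd}q)$ with the same values of (5) and (6). The same labels for $\hat y_d$ can be reused for every $(q,x_{Rd})$.

The quantities $I_d(\mathcal A,\mathcal T_d)$ and $J_d(\mathcal A,\mathcal T_d)$ are at most $2K(2^M-1)$ averages over $q$. A second application of Carathéodory's theorem preserves them with $|\mathcal Q|\le K2^{M+1}$. ■
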